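\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,a4wide}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Err}{\mathrm{Err}}
\begin{document}

\begin{center}
{\large\bf ON THE RELIABILITY FUNCTION OF STABILIZER CODES\\
BELOW THE CRITICAL RATE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

The best error exponent of quantum stabilizer codes, degenerate codes included, is
found from the hashing rate down to a rate strictly below the critical one. This is
done for every dephasing channel and for the depolarizing channel with small noise.

\begin{center}{\large\bf \S\;1. Introduction and main results}\end{center}

Burnashev \cite{Bur}, continuing \cite{L,BM}, studies the rates below the critical one
at which the reliability function of the binary symmetric channel (BSC) can be found
exactly. We ask the same question for quantum error correction, where the BSC becomes
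the dephasing channel and the quaternary symmetric channel becomes the depolarizing one.

Logarithms $\log$ are to base 2. Pauli operators on $n$ qubits, up to phases, form the
group $(\mathbb F_2^2)^n$. We write $|a|$ for the number of nonzero coordinates of $a$,
and $d(a,b)=|a-b|$. Errors are independent and take values in a group $G$ of order $q$:
$G=\{I,Z\}$, $q=2$, for the {\it dephasing} channel, and $G=\mathbb F_2^2$, $q=4$, for the
{\it depolarizing} channel. Their distribution is
$$
P_p(0)=1-p,\qquad P_p(g)=\frac{p}{q-1}\quad(g\neq0),\qquad 0<p<1-\frac1q .
$$
Its entropy is denoted by $H(p)$, and $D(\alpha\|p)$ is the binary divergence.

An $[[n,k]]$ {\it stabilizer code} is a subgroup $S\subseteq(\mathbb F_2^2)^n$ of order
$2^{n-k}$ contained in its symplectic dual $S^\perp$. Put
\begin{equation}\label{AB}
A=S\cap G^n,\qquad B=S^\perp\cap G^n .
\end{equation}
The decoder learns the coset $e+B$ of the error $e$ (the syndrome) and must name the coset
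$e+A$. Let $P_e$ be its least error probability. This is also the least entanglement
infidelity over all quantum recovery operations (see Appendix). If $P_e(R,n,p)$ is the
minimum of $P_e$ over stabilizer codes with $k\geq Rn$, the {\it reliability function} is
$$
E(R,p)=\limsup_{n\to\infty}\frac1n\log\frac1{P_e(R,n,p)} .
$$

Introduce the values
$$
\sigma=\sqrt{1-p}+\sqrt{(q-1)p},\qquad p^*=\frac{\sqrt{(q-1)p}}{\sigma},\qquad
C(p)=1-H(p),\qquad R_{\rm crit}(p)=1-H(p^*).
$$
Thus $\sqrt{P_p}=\sigma P_{p^*}$, and $C(p)$ is the hashing rate. Let $\alpha_R<1-1/q$ solve
$1-H(\alpha_R)=R$. Random stabilizer codes give Hamada's bound \cite{H}
(see also \cite{Barg,Ash} and Appendix)
\begin{equation}\label{low}
E(R,p)\geq E_r(R,p)=
\begin{cases}
D(\alpha_R\|p), & R_{\rm crit}(p)\leq R\leq C(p),\\
1-2\log\sigma-R, & R\leq R_{\rm crit}(p).
\end{cases}
\end{equation}

Classical upper bounds do not apply to $E(R,p)$. They exhibit words of small weight in the
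code $B$, but these words may lie in $A$, and then they cause no error. This effect,
{\it degeneracy}, does allow rates above $C(p)$ on very noisy depolarizing channels
\cite{DSS}. We measure it by the equivocation
$$
\Delta(\alpha)=H(e+A\mid e+B),\qquad e\sim P_\alpha^n .
$$
Let $\alpha_0\leq1-1/q$ be the largest number such that for all $\alpha<\alpha_0$ every
stabilizer code satisfies
\begin{equation}\label{hash}
\Delta(\alpha)\geq k-n(1-H(\alpha)).
\end{equation}

P r o p o s i t i o n \ 1. {\it For the dephasing channel $\alpha_0=1/2$. For the
depolarizing channel $\alpha_0\geq0.1$.}

This auxiliary fact is proved in Appendix for completeness. More is known: by \cite{Cap},
the capacity of stabilizer codes on the depolarizing channel equals $1-H(\alpha)$ for
$\alpha\leq p_\star$, where $1-H(p_\star)\approx0.1672$. The rate $(k-\Delta(\alpha))/n$ is
achievable by concatenation \cite{DSS}, so this gives $\alpha_0\geq p_\star>0.146$.

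Our main result is the following.

T h e o r e m \ 1. 1) {\it If $R_{\rm crit}(p)\leq R<C(p)$ and $R>1-H(\alpha_0)$, then
$E(R,p)=D(\alpha_R\|p)$.}

2) {\it If $p^*<\alpha_0$, then there is a rate $R_*(p)<R_{\rm crit}(p)$ such that}
\begin{equation}\label{main}
E(R,p)=1-2\log\left(\sqrt{1-p}+\sqrt{(q-1)p}\right)-R,\qquad
R_*(p)\leq R\leq R_{\rm crit}(p).
\end{equation}
{\it In both cases the upper limit defining $E(R,p)$ is a limit.}

C o r o l l a r y \ 1. {\it The equality $E(R,p)=E_r(R,p)$ holds on the whole interval
$R_*(p)\leq R<C(p)$ for the dephasing channel with any $0<p<1/2$, and for the depolarizing
channel with $p<1/244$. With the result of \cite{Cap}, the last condition relaxes to
$p\leq0.0096$.}

For example, on the depolarizing channel with $p=0.001$ we have $C\approx0.9870$ and
$R_{\rm crit}\approx0.6230$, and the straight line \eqref{main} is $0.8475-R$ (rounded).

Part 1) is a sphere-packing bound and follows quickly from \eqref{hash}. The substance of
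the theorem is part 2). It comes from the next result, which turns equivocation at one
noise level into a lower bound for $P_e$ at a smaller level, with no assumption on $A$.

T h e o r e m \ 2. {\it For given $q,p$ there is a constant $K$ with the following
property. Let
\begin{equation}\label{par}
0<\varepsilon\leq\frac1K,\qquad
\alpha=\frac{p^*+(q-1)\varepsilon}{1+q\varepsilon},\qquad
K\varepsilon^2\log\frac1\varepsilon\leq\gamma\leq\frac{\varepsilon}{K}.
\end{equation}
Then, uniformly over all subgroups $A\subseteq B\subseteq G^n$ with
$\Delta(\alpha)\geq\gamma n$, the error probability under the noise $P_p^n$ satisfies}
\begin{equation}\label{th2}
\frac1n\log\frac1{P_e}\leq H(\alpha)-2\log\sigma-\gamma+o(1),\qquad n\to\infty .
\end{equation}

{\it Remark} 1. The bounds of \cite{H,Barg,Ash} are lower bounds for $E(R,p)$. Recent
converse results concern capacities \cite{Cap,Low}, rates above capacity \cite{T}, or the
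erasure channel \cite{MF}. We know of no earlier upper bound for the dephasing or
depolarizing channel that meets \eqref{low} below the critical rate for degenerate codes.

{\it Remark} 2. We do not determine the reliability function of the classical BSC at low
rates, and we do not enlarge the interval of \cite{Bur}. For $q=2$ and $A=\{0\}$ the linear
segment is known from that paper. The rate $R_*(p)$ is not evaluated, and the segment
given by our proof is short. Quantum codes other than stabilizer codes are not covered.
Some restriction on $R$ in part 1) is necessary, by \cite{DSS}.

{\it Remark} 3. Passing to a sphere is the Elias--Bassalygo device. Lemma 4 is a linear
programming bound for energy, in the manner of \cite{Sid,CK}. Controlling a union bound
by triples of words is the method of \cite{Bur,BM}. Here these tools are applied to small
lists of errors with different logical effects, and not to the spectrum of the code. This
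removes degeneracy from the problem and makes the triples easy to bound.

In \S2 the lists are constructed. In \S3 the contribution of one list to $P_e$ is
estimated. Theorems 1 and 2 are proved in \S4.

\begin{center}{\large\bf \S\;2. Lower bound for $P_e$ and lists of errors}\end{center}

Denote $T_t=\{a\in G^n:|a|=t\}$. Call a set $\Lambda\subseteq T_t$ a {\it list} if its
points lie in one coset of $B$ and in pairwise different cosets of $A$.

L e m m a \ 1. {\it Fix $\alpha\in(0,1-1/q)$ and $\gamma>0$, and put
$N=\lfloor n^{-3}2^{\gamma n}\rfloor$. If $n$ is large and $\Delta(\alpha)\geq\gamma n$,
then for some $t$ with $|t-\alpha n|\leq n^{2/3}$ there are disjoint lists of size $N$ that
together contain at least $|T_t|/(8n)$ points of $T_t$.}

P r o o f. For $a\in G^n$ put
$$
i(a)=\log\frac{|(a+B)\cap T_{|a|}|}{|(a+A)\cap T_{|a|}|}\in[0,2n].
$$
Given $e+B$ and $|e|$, the error $e\sim P_\alpha^n$ is uniform on $(e+B)\cap T_{|e|}$. Hence
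$$
\E\, i(e)=H(e+A\mid e+B,|e|)\geq\gamma n-\log(n+1).
$$
Call $a$ {\it good} if $i(a)\geq\theta$, where $\theta=\gamma n-\log(n+1)-1$. Since
$i\leq2n$, the error is good with probability at least $1/(2n)$. Its weight differs from
$\alpha n$ by more than $n^{2/3}$ with probability at most $2\exp(-2n^{1/3})$. So for some
$t$ in the stated range, at least a fraction $1/(4n)$ of $T_t$ is good.

Let $U$ be the intersection of $T_t$ with a coset of $B$. Remove from $U$ lists of $N$ good
points for as long as possible. The good points that remain lie in fewer than $N$ cosets
of $A$, and each such coset meets $U$ in at most $2^{-\theta}|U|$ points. Their number is
therefore at most $N2^{-\theta}|U|\leq|U|/(8n)$. It remains to sum over $U$. $\quad\Box$

From now on $P=P_p$. For $\varepsilon\geq0$ introduce a distribution $\omega$ on $G$ and
measures $\mu_a$ on $G^n$:
$$
\omega(g)=\frac{{\bf 1}\{g=0\}+\varepsilon}{1+q\varepsilon},\qquad
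\mu_a(\xi)=\omega^n(\xi)P^n(a-\xi).
$$
For $\Lambda\subseteq T_t$ put
$$
\Err(\Lambda)=\sum_{\xi\in G^n}\Big[\sum_{a\in\Lambda}\mu_a(\xi)-
\max_{a\in\Lambda}\mu_a(\xi)\Big].
$$

L e m m a \ 2. {\it For any family of disjoint lists, $P_e\geq\sum_\Lambda\Err(\Lambda)$.}

P r o o f. Fix $\xi$. The sets $\Lambda-\xi$ are disjoint. The errors in one such set have the
same syndrome and lie in different cosets of $A$, so any decoder corrects at most one of
them. Thus
$$
P_e\geq\sum_\Lambda\Big[\sum_{a\in\Lambda}P^n(a-\xi)-\max_{a\in\Lambda}P^n(a-\xi)\Big].
$$
Now average over $\xi\sim\omega^n$. $\quad\Box$

\begin{center}{\large\bf \S\;3. Contribution of one list}\end{center}

The groups $A,B$ play no role in this section. We assume $p^*/2\leq t/n\leq(1+p^*)/2$.
The positive constants $c_1,c_2,\ldots$ depend only on $q,p$. The number $\varepsilon>0$ is
small in terms of $q,p$, and $n$ is large in terms of $q,p,\varepsilon$. The symbol $\E$
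denotes the mean over independent uniform $a,b\in T_t$. Put
$$
Z(a,b)=\sum_\xi\sqrt{\mu_a(\xi)\mu_b(\xi)},\qquad \bar Z=\E Z,\qquad
L=\sqrt n\,\ln\frac{(q-1)(1-p)}{p}.
$$

P r o p o s i t i o n \ 2. {\it There are $c',c''>0$, depending only on $q,p$, such that every
set $\Lambda\subseteq T_t$ of size $N$ with
$c'\varepsilon^2n\ln(1/\varepsilon)\leq\ln N\leq c''\varepsilon n$ satisfies}
\begin{equation}\label{prop2}
\Err(\Lambda)\geq\frac1{32}\,e^{-L}N^2\bar Z .
\end{equation}

The lower limit on $N$ will force a large sum of pairwise terms. The upper limit will make
the union bound tight. The limits are compatible because
$\varepsilon^2\ln(1/\varepsilon)=o(\varepsilon)$.

We have $Z(a,b)=\prod_i\kappa(a_i,b_i)$, where
\begin{gather*}
\kappa(u,v)=\sum_g\omega(g)\sqrt{P(u-g)P(v-g)}
=\frac{\sqrt{P(u)P(v)}}{1+q\varepsilon}\,\big(1+\varepsilon M(u,v)\big),\\
M(u,v)=\sum_g\sqrt{\frac{P(u-g)P(v-g)}{P(u)P(v)}} .
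\end{gather*}
The $q$ translates of $\sqrt P$ are linearly independent, since $P(0)>P(g)$ for $g\ne0$.
So the Gram matrix $M$ is positive definite. The matrix
$\ell(u,v)=\ln(1+\varepsilon M(u,v))=\varepsilon M(u,v)+O(\varepsilon^2)$ therefore has
entries of modulus at most $c_1\varepsilon$ and eigenvalues at least $c_2\varepsilon$.
Introduce on $T_t$ the kernel
$$
X(a,b)=\sum_i\ell(a_i,b_i)-\E\sum_i\ell(a_i,b_i),
$$
and put $W=\E e^X\geq1$. As $P^n$ is constant on $T_t$,
\begin{equation}\label{ZX}
Z(a,b)/\bar Z=e^{X(a,b)}/W .
\end{equation}

Permutations of the coordinates, together with permutations of $G\setminus\{0\}$ in each
coordinate, act transitively on $T_t$ and preserve $X$. If a positive semidefinite kernel
$F$ is invariant under this group, then the constant vector is its eigenvector. Hence
$\E F\geq0$, the kernel $F-\E F$ is positive semidefinite, and
\begin{equation}\label{psd}
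\sum_{a,b\in\Lambda}F(a,b)\geq N^2\,\E F .
\end{equation}
In particular $X$ is positive semidefinite. By Schur's theorem, so are its entrywise
powers $X^j$.

L e m m a \ 3. {\it The value $X_0=X(a,a)$ does not depend on $a$, and}
\begin{gather}
c_3\varepsilon n\leq X_0\leq2c_1\varepsilon n,\qquad
X(a,b)\geq X_0-2c_1\varepsilon\,d(a,b),\label{diag}\\
\E e^{2X}\leq(n+1)\exp(2c_1^2\varepsilon^2n).\label{mgf}
\end{gather}

P r o o f. With $\pi=P_{t/n}$,
$$
X_0=\frac n2\sum_{u,v}\pi(u)\pi(v)\big[\ell(u,u)+\ell(v,v)-2\ell(u,v)\big].
$$
For $u\neq v$ the bracket lies between $2c_2\varepsilon$ and $4c_1\varepsilon$. This gives
the bounds on $X_0$. The sums defining $X(a,b)$ and $X(a,a)$ differ in $d(a,b)$ terms, which
completes \eqref{diag}.

For \eqref{mgf}, fix $a$. The uniform distribution on $T_t$ is at most $(n+1)\pi^n$ and has
the same one-dimensional marginals as $\pi^n$. Under $b\sim\pi^n$, the variable $X(a,b)$ is
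thus a centered sum of independent terms with ranges of length at most $2c_1\varepsilon$.
Apply Hoeffding's lemma. $\quad\Box$

L e m m a \ 4. {\it If $\ln N\geq c'\varepsilon^2n\ln(1/\varepsilon)$ with $c'$ large
enough, then}
$$
\sum_{a,b\in\Lambda,\ a\neq b}Z(a,b)\geq\frac14N^2\bar Z .
$$

P r o o f. Let $J$ be the least odd integer with $2^J\geq2\,\E e^{2X}$. By \eqref{mgf},
$J\leq c_4\varepsilon^2n$. Put $f(x)=\sum_{j=0}^Jx^j/j!$. Since $J$ is odd, $f(x)\leq e^x$
for all real $x$. All moments $\E X^j$ are nonnegative, so
$$
W-\E f(X)=\sum_{j>J}\frac{\E X^j}{j!}\leq2^{-J}\,\E e^{2X}\leq\frac12\leq\frac W2 .
$$
On the diagonal, by \eqref{diag},
$$
f(X_0)\leq\varepsilon^{-J}e^{\varepsilon X_0}\leq
\exp\big(c_5\varepsilon^2n\ln(1/\varepsilon)\big)\leq N/4 .
$$
Applying \eqref{psd} to $F=f(X)$, we get
$$
\sum_{a\neq b}e^{X(a,b)}\geq\sum_{a\neq b}f(X(a,b))\geq
\frac{N^2W}2-\frac{N^2}4\geq\frac{N^2W}4 .
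$$
By \eqref{ZX} this is the assertion. $\quad\Box$

For $a,b\in T_t$ let $\nu_{ab}=\sqrt{\mu_a\mu_b}/Z(a,b)$. It is a product probability
measure on $G^n$.

L e m m a \ 5. {\it For all $a,b,x\in T_t$,}
\begin{gather}
\nu_{ab}\big\{\min(\mu_a,\mu_b)\geq e^{-L}\sqrt{\mu_a\mu_b}\big\}\geq3/4,\label{bal}\\
\sum_\xi\big(\mu_a(\xi)\mu_b(\xi)\big)^{1/4}\mu_x(\xi)^{1/2}\leq
\sqrt{Z(a,x)Z(b,x)}\;e^{-c_6\varepsilon d(a,b)}.\label{tri}
\end{gather}

P r o o f. Under $\nu_{ab}$, the variable $\ln(\mu_a/\mu_b)$ is a sum of $n$ independent terms
of modulus at most $L/\sqrt n$. If $a_i=b_i$, the $i$th term vanishes. If $a_i,b_i$ are
different and nonzero, its mean is zero, by the symmetry exchanging them. The mean has
one value $m$ whenever $a_i=0\neq b_i$, and the value $-m$ whenever $a_i\neq0=b_i$. These
two cases occur equally often, because $|a|=|b|$. So the sum has mean zero and variance at
most $L^2$. By Chebyshev's inequality its modulus is at most $2L$ with probability at least
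$3/4$, which is \eqref{bal}.

Both sides of \eqref{tri} are products over coordinates. For $u,v,s\in G$ put
$$
\varphi(g)=\omega(g)^{1/2}\big(P(u-g)P(s-g)\big)^{1/4},\qquad
\psi(g)=\omega(g)^{1/2}\big(P(v-g)P(s-g)\big)^{1/4}.
$$
The factor on the left is $\langle\varphi,\psi\rangle$, while
$\|\varphi\|^2=\kappa(u,s)\leq1$ and $\|\psi\|^2=\kappa(v,s)\leq1$. For $u=v$ there is
equality. Let $u\neq v$, and say $u\neq0$. The ratio $P(u-g)/P(v-g)$ exceeds 1 at $g=u$ and
is at most 1 at $g=0$. By Lagrange's identity,
$$
\|\varphi\|^2\|\psi\|^2-\langle\varphi,\psi\rangle^2\geq
\big(\varphi(0)\psi(u)-\varphi(u)\psi(0)\big)^2\geq2c_6\varepsilon,
$$
since the middle expression equals $\omega(0)\omega(u)$ times a positive number
independent of $\varepsilon$. Hence
$\langle\varphi,\psi\rangle\leq\|\varphi\|\|\psi\|e^{-c_6\varepsilon}$. $\quad\Box$

P r o o f \ o f \ P r o p o s i t i o n \ 2. For each $\xi$, the bracket in the definition of
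$\Err(\Lambda)$ is at least the second largest of the numbers $\mu_a(\xi)$. Two cases are
possible.

1) Some distinct $a,b\in\Lambda$ have $Z(a,b)\geq N^2\bar Z$. Then by \eqref{bal}
$$
\Err(\Lambda)\geq\sum_\xi\min(\mu_a(\xi),\mu_b(\xi))\geq\frac34e^{-L}N^2\bar Z .
$$

2) All distinct $a,b\in\Lambda$ have $Z(a,b)<N^2\bar Z$. Take $c''\leq c_3/8$. By \eqref{ZX}
and \eqref{mgf},
$$
X(a,b)<2\ln N+\ln W\leq c_3\varepsilon n/2 .
$$
So \eqref{diag} gives $d(a,b)\geq c_7n$ with $c_7=c_3/(4c_1)$.

Call a pair of distinct points {\it heavy} if $Z(a,b)\geq\bar Z/8$. By Lemma 4, the sum of
$Z(a,b)$ over ordered heavy pairs is at least $N^2\bar Z/8$. For a heavy pair introduce the set
$$
\Omega_{ab}=\Big\{\xi:\ \min(\mu_a,\mu_b)\geq e^{-L}\sqrt{\mu_a\mu_b}>\mu_x
\ \text{ for all }x\in\Lambda\setminus\{a,b\}\Big\}.
$$
Markov's inequality and \eqref{tri} show that the second condition fails with
$\nu_{ab}$-probability at most
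$$
\sum_{x\neq a,b}\frac{e^{L/2}}{Z(a,b)}\sum_\xi(\mu_a\mu_b)^{1/4}\mu_x^{1/2}
\leq8N^3\exp\Big(\frac L2-c_6c_7\varepsilon n\Big).
$$
This is at most $1/4$ if also $c''\leq c_6c_7/4$, because $L=O(\sqrt n)$. Together with
\eqref{bal} we obtain $\nu_{ab}(\Omega_{ab})\geq1/2$.

On $\Omega_{ab}$ both $\mu_a$ and $\mu_b$ exceed all other $\mu_x$. So these sets are
disjoint for different unordered pairs, and on $\Omega_{ab}$ the second largest value is
at least $e^{-L}\sqrt{\mu_a\mu_b}$. Summing over unordered heavy pairs,
$$
\Err(\Lambda)\geq e^{-L}\sum_{\{a,b\}}Z(a,b)\,\nu_{ab}(\Omega_{ab})
\geq\frac1{32}e^{-L}N^2\bar Z .\qquad\Box
$$

\begin{center}{\large\bf \S\;4. Proofs of Theorems 1 and 2}\end{center}

P r o o f \ o f \ T h e o r e m \ 2. Take $t$, $N$ and the lists from Lemma 1. If $K$ is
large, then by \eqref{par} they satisfy the assumptions of \S3 for all large $n$. There are
at least $|T_t|/(8nN)$ lists, so Lemma 2 and Proposition 2 give
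\begin{equation}\label{sum}
P_e\geq2^{-o(n)}\,N\,|T_t|\,\bar Z .
\end{equation}
We have $\sqrt P=\sigma P_{p^*}$, and the convolution of $\omega$ with $P_{p^*}$ is
$P_\alpha$. By Jensen's inequality,
$$
|T_t|^2\bar Z=\sigma^{2n}\sum_\xi\omega^n(\xi)\big[P_{p^*}^n(T_t-\xi)\big]^2
\geq\sigma^{2n}\big[P_\alpha^n(T_t)\big]^2=\sigma^{2n}2^{-o(n)},
$$
since $t/n\to\alpha$. Substituting this, $N=2^{\gamma n-o(n)}$ and
$|T_t|=2^{nH(\alpha)+o(n)}$ into \eqref{sum}, we get \eqref{th2}. $\quad\Box$

P r o o f \ o f \ T h e o r e m \ 1. The bound \eqref{low} holds for the lower limit as well,
so only upper bounds are needed. Consider any stabilizer code with $k\geq Rn$.

1) Here $\alpha_R<\alpha_0$. Take $\alpha\in(\alpha_R,\alpha_0)$. By \eqref{hash},
$\Delta(\alpha)\geq\gamma n$ with $\gamma=R-1+H(\alpha)>0$. Lemma 1, and Lemma 2 with
$\varepsilon=0$, give
$$
P_e\geq\frac{N-1}{N}\cdot\frac{P^n(T_t)}{8n}=2^{-nD(\alpha\|p)-o(n)}.
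$$
Let $\alpha\downarrow\alpha_R$.

2) Let $\alpha(\varepsilon)$ be given by \eqref{par}, and put
$$
\gamma=\varepsilon^{3/2},\qquad R(\varepsilon)=1-H(\alpha(\varepsilon))+\varepsilon^{3/2}.
$$
Since $p^*<1-1/q$, both $\alpha'(0)=q-1-qp^*$ and $H'(p^*)$ are positive. Hence
$R(\varepsilon)=R_{\rm crit}(p)-c\varepsilon+o(\varepsilon)$ with $c>0$. Choose
$\varepsilon_1>0$ so that for all $\varepsilon\in(0,\varepsilon_1]$ the conditions
\eqref{par} hold, $\alpha(\varepsilon)<\alpha_0$ and $R(\varepsilon)<R_{\rm crit}(p)$. Put
$R_*(p)=R(\varepsilon_1)$.

By continuity, every $R\in[R_*(p),R_{\rm crit}(p))$ equals $R(\varepsilon)$ for some such
$\varepsilon$. Then \eqref{hash} gives $\Delta(\alpha(\varepsilon))\geq\gamma n$, and
Theorem 2 yields
$$
E(R,p)\leq H(\alpha(\varepsilon))-2\log\sigma-\varepsilon^{3/2}=1-2\log\sigma-R .
$$
The endpoint $R=R_{\rm crit}(p)$ is covered by part 1). $\quad\Box$

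Corollary 1 follows, because for $q=4$ the inequality $p^*<\alpha$ is equivalent to
$p<\alpha^2/(\alpha^2+3(1-\alpha)^2)$.

\bigskip
\hfill{\large\sl APPENDIX}
\medskip

O p t i m a l \ r e c o v e r y. The channel output is block diagonal with respect to the
syndrome spaces, so a recovery may begin by measuring the syndrome. After a fixed error with
that syndrome is undone, the encoded qubits have suffered a logical Pauli operator $Q$ with
some probability $p_Q$. Let $F_Q\geq0$ be the entanglement fidelity of a recovery
$\mathcal R$ applied after $Q$. The $4^k$ Bell states form an orthonormal basis, so
$\sum_QF_Q=2^{-k}\,{\rm tr}\,\mathcal R(I)=1$. Thus $\sum_Qp_QF_Q\leq\max_Qp_Q$, and
naming the most probable coset attains this value.

\medskip
P r o o f \ o f \ \eqref{low}. Choose $S$ uniformly at random, with $k=\lceil Rn\rceil$. The
symplectic group is transitive on nonzero vectors, so each of them lies in $S^\perp$ with
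probability at most $2^{k-n}$. Decode to a lightest error in $G^n$ with the observed
syndrome. The union bound gives the exponent
$$
\min_{0\leq\alpha\leq1-1/q}\big\{D(\alpha\|p)+\max(0,1-H(\alpha)-R)\big\}.
$$
It equals $E_r(R,p)$, since the convex function $D(\alpha\|p)-H(\alpha)$ attains its
minimum $-2\log\sigma$ at $\alpha=p^*$. $\quad\Box$

\medskip
P r o o f \ o f \ P r o p o s i t i o n \ 1. Let $e\sim P_\alpha^n$. As $A\subseteq B$, we have
$\Delta(\alpha)=H(e+A)-H(e+B)$.

For $q=2$, the group $B$ is the annihilator of the projection of $S$ to its $X$-part, and
this projection has kernel $A$. Hence $H(e+B)\leq n-k-\log|A|$. Also
$H(e+A)\geq nH(\alpha)-\log|A|$, and \eqref{hash} follows.

For $q=4$ we have $A=S$ and $B=S^\perp$, and \eqref{hash} is equivalent to
\begin{equation}\label{goal}
H(e\mid e+S)\leq n-k-H(e+S^\perp).
\end{equation}
We compare both sides with an erasure channel, following the idea of Samorodnitsky
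\cite{Sam}. For $I\subseteq\{1,\ldots,n\}$ let $S_I$ consist of the words of $S$ supported
in $I$. Let $\Phi(\lambda)$ be the mean of $\log|S_I|$ when each coordinate enters $I$
independently with probability $\lambda$. The function $\Phi$ is nondecreasing.

{\it The left side.} Define $z\in[0,1]$ and $\lambda$ by
$1+3z=(\sqrt{1-\alpha}+\sqrt{3\alpha})^2=4^\lambda$. Entropy is at most the cross-entropy
with the distribution proportional to $\sqrt{P_\alpha^n}$ on each coset. With Jensen's
inequality this gives
$$
H(e\mid e+S)\leq\E\log\sum_{s\in S}\sqrt{\frac{P_\alpha^n(e+s)}{P_\alpha^n(e)}}
\leq\log\sum_{s\in S}z^{|s|}.
$$
Consider $V=\sum_{s\in S}\prod_{j:s_j\neq0}z_j$ with all $z_j\in[0,1]$, and write
$V=V_0+z_iV_1$. Then $V_1\leq3V_0$, because the sum of a positive definite function over
a coset does not exceed its sum over the subgroup. The function $\log(1-z+z2^y)$ is
convex in $y$, vanishes at $y=0$ and equals $2\lambda$ at $y=2$. Taking $2^y=1+V_1/V_0$, we get
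$$
\log(V_0+zV_1)\leq(1-\lambda)\log V_0+\lambda\log(V_0+V_1).
$$
Applying this to each coordinate in turn, we obtain $H(e\mid e+S)\leq\Phi(\lambda)$.

{\it The right side.} Put $\rho=1-4\alpha/3$, $\eta(x)=x\ln x-x+1$ and
$\lambda'=\eta(1-\rho)=\sum_{j\geq2}\rho^j/(j(j-1))\leq\rho^2$. The function
$u(x)=\eta(1-\rho+\rho x)-\lambda'\eta(x)$ satisfies $u(0)=u(1)=u'(1)=0$. Moreover, $xu''(x)$
increases and $u''(1)\geq0$. So $u$ is first concave and then convex, the change occurs at
a point $x\leq1$, and therefore $u\geq0$ on $[0,\infty)$. Summing over the four values
$x=4\pi(g)$, we get for every distribution $\pi$ on $G$
\begin{equation}\label{rev}
2-H(\pi*P_\alpha)\geq\lambda'\,(2-H(\pi)).
\end{equation}
Let $\zeta$ be uniform on $S^\perp$ and independent of $e$. The right side of \eqref{goal}
equals $2n-H(\zeta+e)$. Call $2m-H(Y)$ the {\it deficit} of a collection $Y$ of $m$ symbols.
Apply \eqref{rev} conditionally on the other symbols. It shows that the mean deficit does
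not increase when $\zeta_i+e_i$ is replaced by $\zeta_i$ with probability $\lambda'$ and is
deleted otherwise. After all coordinates are treated, the deficit is
$2|I|-H(\zeta_I)=\log|S_I|$. Hence the right side of \eqref{goal} is at least
$\Phi(\lambda')$.

Finally, $\lambda$ increases and $\lambda'$ decreases with $\alpha$. At $\alpha=0.1$ we have
$\lambda<0.582$ and $\lambda'>0.598$. So \eqref{goal} holds for $\alpha\leq0.1$. $\quad\Box$

\end{document}
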